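\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\hM}{\widehat{M}}
\newcommand{\sS}{\mathsf{S}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}
\title{Singular Riemannian flows, cobordism, and elliptic genera}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a closed oriented manifold with an oriented singular Riemannian
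flow. We prove that a positive multiple of this flow is cobordant, through a
singular Riemannian flow, to an isometric flow, and that the singular stratum
with its normal weights is a complete invariant of rational cobordism. We then
prove the Witten rigidity theorem for singular Riemannian flows on spin
manifolds. In contrast with the isometric case, a singular Riemannian flow can
have exactly one singular point; rigidity shows that this never happens on a
spin manifold.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{PR}, I. Prokhorenkov and K. Richardson prove that the residue formula
of P. Baum and J. Cheeger \cite{BC}, which computes characteristic numbers from
the zeros of a Killing field, remains true for singular Riemannian flows. Such a
flow is isometric near each leaf closure but need not be isometric globally, and
one would like to know how much of the topology of isometric flows survives. We
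answer this question up to rational cobordism, and we then extend the rigidity
of the elliptic genus to all singular Riemannian flows.

We use the terminology of \cite{Mo} and \cite{PR}. A \textbf{singular Riemannian
flow} is a smooth singular foliation whose generic leaves are curves, and which
admits a metric for which a geodesic orthogonal to one leaf stays orthogonal to
the leaves. All manifolds and all one-dimensional foliations will be oriented,
and \textbf{flow} will mean singular Riemannian flow. The point leaves form the
\textbf{singular stratum} $\Sigma$, with components $\Sigma_j$. A flow is
\textbf{nonsingular} if $\Sigma$ is empty and \textbf{isometric} if it is
generated by a Killing field of some metric. Two flows on closed manifolds $M$
and $M'$ are \textbf{cobordant} if they extend to a flow on a compact manifold
with boundary $M\sqcup -M'$, which is a product on a collar. We write $dM$ for
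the disjoint union of $d$ copies of $M$.

We begin by showing in Proposition \ref{structure} that a flow on $M$ comes from
a torus action on a covering space, whose deck group $\Gamma$ is a group of
units in a number field. In Section 3 we prove that a multiple of a torus action
without fixed points bounds an action whose smallest orbits have lost at most
one dimension.

Our first main result is Theorem \ref{main}: \emph{every flow has a positive
multiple that is cobordant to an isometric flow}. No multiple is needed in the
stably complex case. If the flow is nonsingular, then Dirichlet's unit theorem
allows us to make the cobordism nonsingular as well. Theorem \ref{classification}
then classifies flows up to rational cobordism by the characteristic numbers of
their singular strata. Thus every linear relation among these numbers and the
Pontryagin numbers of $M$ that holds for isometric flows holds for all flows.
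The formula of \cite{PR} for Pontryagin numbers is one such relation, and
\[
\sign(M)=\sum_j \sign(\Sigma_j)
\]
is another. Relations that compare the speeds of the flow at different
components do not survive. For instance, the flow in Example \ref{onepoint} has
a single singular point, which is impossible for an isometric flow.

Our second main result is the rigidity theorem, Theorem \ref{rigidity}. Each
$\Sigma_j$ contributes a series $\sum_\mu c_j(\mu)t^\mu$ to the Lefschetz
formula for the elliptic genus $\Phi(M)$, with real exponents $\mu$. We prove
that on a spin manifold
\[
\Phi(M)=\sum_j c_j(0),\qquad
\sum_j\sum_{\gamma\in\Gamma}c_j(\gamma\chi)=0\quad\text{for every }\chi<0 .
\]
When $\Gamma$ is trivial, this is the theorem conjectured by E. Witten. The
general case requires a new argument, because Theorem \ref{main} is false for
spin cobordism (Example \ref{spinexample}).

We now describe earlier work and the ideas taken from it. The residue formula
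for Killing fields is due to R. Bott \cite{Bo}, M. Atiyah and I. Singer
\cite{AS}, and Baum and Cheeger \cite{BC}. Y. Carri\`ere found the local
structure of nonsingular Riemannian flows \cite{Ca} and showed that they force
the Pontryagin numbers to vanish \cite{Ca2}. For nonsingular flows, Proposition
\ref{structure} is essentially known; see \cite{MS}, \cite{To}, \cite{No} and
\cite{NR}. Singular flows that are not isometric are constructed in \cite{RSW}
and \cite{PR}. Circle actions without fixed points were shown to bound, up to a
multiple in the oriented case, in \cite{Os}, \cite{HT} and \cite{KY}, and Lemma
\ref{complex} is a torus-equivariant form of that resolution. The use of units
is modeled on F. Hirzebruch's resolution of cusps \cite{Hi} and on the grouping
of Fourier modes into orbits of units in \cite{ADS}. Witten's conjecture
\cite{Wi} was proved by C. Taubes \cite{Ta} and by Bott and Taubes \cite{BT}.
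The extensions known to us, including those to foliated manifolds \cite{LMZ} and
to manifolds with spin universal cover \cite{Wie}, assume a global circle
action. Our proof uses the deformation of Taubes, but the deformation parameter
is allowed to vary over a noncompact manifold. We control it with the localized
indices of Atiyah \cite{At}, P.-E. Paradan \cite{Pa}, and Paradan and M. Vergne
\cite{PV}.

\section{Structure of the flow on a covering space}

In this section $\F$ is a flow on a closed connected manifold $M$.

\subsection{Local generators}

Let $U$ be a saturated open set. A \textbf{generator} on $U$ is a vector field
whose oriented orbits are the leaves and whose flow is a dense one-parameter
subgroup of a torus acting smoothly on $U$. The orbits of the torus are then the
leaf closures. Two known results provide generators locally.

\begin{enumerate}
\item[(L1)] (\cite[Section 2.3 and Theorem 2.7]{PR}) A neighborhood of
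$\Sigma_j$ is diffeomorphic to the disk bundle of a sum
$E_1\oplus\dots\oplus E_h$ of Hermitian vector bundles over $\Sigma_j$, in such
a way that $\F$ is generated by multiplication by $e^{i\alpha_l s}$ on $E_l$,
with constant \textbf{weights} $0<\alpha_1<\dots<\alpha_h$.

\item[(L2)] (\cite{Ca}) Each leaf closure of a nonsingular flow on a closed
manifold has a saturated neighborhood with a generator.
\end{enumerate}

Comparing linear parts shows that $\F$ determines the bundles $E_l$, and
determines the weights up to a common positive factor. We orient $\Sigma_j$ by
the orientation of $M$ and the complex orientation of $\bigoplus E_l$. Statement
(L2) also applies to leaf closures in $M\setminus\Sigma$. Indeed, we may delete
a small tube around $\Sigma$ and take the double; by (L1) the flow is a product
near the boundary, and a radial cutoff makes the transverse metric a product
there. We write $d_\F$ for the differential along the leaves.

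\begin{lemma}\label{compare}
Let $X$ and $X'$ be generators on a connected saturated open set
$U\subseteq M\setminus\Sigma$, and let $\theta$ and $\theta'$ be the dual
leafwise one-forms. Then $c\,\theta'=\theta+d_\F u$ for a smooth function $u$
and a unique constant $c>0$.
\end{lemma}

\begin{proof}
Let $\T$ and $\T'$ be the two tori, acting effectively, and let $v\in\ft$ and
$v'\in\ft'$ correspond to $X$ and $X'$. Since $M$ is oriented, both tori act
freely outside a locally finite union of submanifolds of codimension at least
two, hence on a connected dense open set. An orbit $O$ in this set gives an
isomorphism $A:\ft'\cong H_1(O;\R)\cong\ft$. It preserves the integer lattices,
so it does not depend on $O$.

For $Y\in\ft'$, write the vector field of $Y$ along $O$ as a function
$y:O\to\ft$. The average of $y$ over $\T'$ is $AY$, as one sees for integral $Y$
by integrating over its closed orbits. The flow of $Y$ preserves $\F$, so $y$ is
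constant modulo $\R v$ along the leaves, which are dense in $O$. Therefore the
vector field $Y-AY$ is tangent to $\F$ on a dense set, and thus on $U$. Write
$Y-AY=\psi_YX$, with $\psi_Y$ smooth and linear in $Y$. Then
$\mathcal{L}_Y\theta=d_\F\psi_Y$, and
\[
(\exp Y)^*\theta-\theta=d_\F\int_0^1(\exp sY)^*\psi_Y\,ds .
\]
Integrating over a fundamental domain of the lattice in $\ft'$, we find that the
$\T'$-average of $\theta$ has the form $\theta+d_\F u$. This average is
$c\,\theta'$, where $c>0$ is the average of the function $\theta(X')$. For
$Y=v'$ we have $y=\theta(X')v$, so $Av'=cv$ and $c$ is constant. It is unique
because $u$ is bounded on each leaf.
\end{proof}

\subsection{The torus and the group of units}

For a subgroup $\Lambda\cong\Z^k$ of $\R$, put
$\T=\mathrm{Hom}(\Lambda,S^1)$ and $\ft=\mathrm{Hom}(\Lambda,\R)$. We regard
$\mu\in\Lambda$ as a linear form on $\ft$ and as the character
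$\exp y\mapsto e^{2\pi i\mu(y)}$. Define $v\in\ft$ by $\mu(v)=\mu$; it generates
a dense subgroup of $\T$. If $\Gamma$ is a multiplicative group of positive
numbers with $\gamma\Lambda=\Lambda$ for all $\gamma\in\Gamma$, then $\Gamma$
acts on $\T$ and preserves the ray of $v$.

A \textbf{twisted $\T$-manifold} is a compact manifold $M$ together with a
principal $\Gamma$-bundle $\hM\to M$ and an extension of the $\Gamma$-action to
$\T\rtimes\Gamma$, such that $\T$ is effective on every component of $\hM$. This
action is proper, so it preserves a metric, and the orbits of $v$ descend to a
flow on $M$. The singular stratum is $\hM^{\T}/\Gamma$. If the bundle is
trivial, the flow is isometric.

\begin{proposition}\label{structure}
The flow $\F$ arises in this way from some $\Lambda$ and $\Gamma$. Moreover,
$\Gamma\cong\Z^r$ with $r\le k-1$.
\end{proposition}

\begin{proof}
Cover $M$ by finitely many connected saturated open sets $U_a$ with generators
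$X_a$, so that each $\Sigma_j$ lies in a tube as in (L1) and meets no other
$U_a$. By Lemma \ref{compare}, $c_{ab}\theta_b=\theta_a+d_\F u_{ab}$ on
overlaps, where $u_{aa}=0$ and the $c_{ab}$ form a locally constant cocycle.
Averaging over the tori and normalizing gives a subordinate partition of unity
$\rho_b$ that is constant on leaves. Put
\[
\theta_a'=\sum_b\rho_b\,c_{ab}\theta_b=\theta_a+d_\F u_a,\qquad
u_a=\sum_b\rho_b u_{ab}.
\]
These forms are positive, $\theta'_a=c_{ab}\theta'_b$, and $u_a$ vanishes near
$\Sigma$. The map that moves $x$ along $X_a$ for time $u_a(x)$ is a
diffeomorphism of $U_a$, since $1+X_au_a>0$ and $u_a$ is bounded on each leaf.
It pulls $\theta_a$ back to $\theta'_a$. Hence the dual vector fields $X'_a$ are
again generators, and they differ on overlaps by locally constant positive
factors.

The germs of positive constant multiples of the $X'_a$ form a covering space of
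$M$. Let $\hM$ be one of its components. Its deck group $\Gamma$ is a group of
positive numbers, which rescales the tautological vector field $X$ on $\hM$.
Locally $X$ generates a dense subgroup of an effective torus. The set $\Lambda$
of numbers $\mu$ for which $e^{2\pi i\mu s}$ extends to a character of this
torus is locally constant, hence constant. The local actions therefore glue to
an action of $\T$, and $\Gamma$ preserves $\Lambda$.

The elements of $\Gamma$ are eigenvalues of invertible integer matrices, so they
are algebraic units. The space $\Q\Lambda$ is a vector space over the field
$K=\Q(\Gamma)$, so $[K:\Q]\le k$. By Dirichlet's unit theorem, the torsion-free
group $\Gamma$ is free abelian of rank at most $k-1$.
\end{proof}

\subsection{A map to Euclidean space}

Let $\Gamma\cong\Z^r$ act on $\R^r$ by translations. Let $K_j$ be the
$j$-skeleton of the decomposition of $\R^r$ into unit cubes, with
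$K_{-1}=\emptyset$ and $K_j=\R^r$ for $j\ge r$. Let $\hM_j$ be the union of the
$\T$-orbits of dimension at most $j$.

\begin{lemma}\label{cellular}
Let $M$ be a closed twisted $\T$-manifold. Put $e=1$ if there are no fixed
points and $e=0$ otherwise. There is a proper, continuous, $\T$-invariant,
$\Gamma$-equivariant map $f:\hM\to\R^r$ such that
\begin{equation}\label{skeleta}
f(\hM_j)\subseteq K_{j-e}\qquad\text{for all }j\geq 0.
\end{equation}
\end{lemma}

\begin{proof}
We define $f$ on $\hM_j$ by induction. Suppose first that $j<k$. Consider the
components $Z$ of the fixed sets of subtori $S$ of codimension $j$, excluding
those contained in $\hM_{j-1}$. They form a locally finite family of closed
sets, they cover $\hM_j\setminus\hM_{j-1}$, and two of them can meet only in
$\hM_{j-1}$.

The group $\Gamma$ permutes this family freely. Indeed, if $\gamma Z=Z$, then
$\gamma$ preserves $S$ and permutes the weights of $S$ on the normal bundle of
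$Z$. These are nonzero and finite in number, and there is at least one because
the action is effective. So some power $\gamma^n$ fixes a nonzero vector in a
quotient of $\Q\Lambda$. If $\gamma\ne1$ this is impossible, since
multiplication by $\gamma^n-1$ is invertible on $\Q\Lambda$.

Choose one $Z$ in each $\Gamma$-orbit. Either $Z\cap\hM_{j-1}$ is empty, or $f$
maps it into $K_{j-e-1}$, whose inclusion in $K_{j-e}$ is null-homotopic. By
Borsuk's homotopy extension theorem, $f$ extends to a map $Z/\T\to K_{j-e}$. We
extend to the translates of $Z$ by equivariance.

For $j=k$ we have $K_{k-e}=\R^r$, because $r\le k-1$. The last extension is thus
the extension of a section of an affine bundle over $\hM/(\T\rtimes\Gamma)$,
which is always possible. The map $f$ is proper because $M$ is compact.
\end{proof}

\section{Torus actions without fixed points}

We say that a $\T$-manifold has \textbf{rank at least $p$} if all of its orbits
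have dimension at least $p$. It is \textbf{stably complex} if the sum of its
tangent bundle and a trivial bundle $\R^l$, with trivial action on the fiber,
has an invariant complex structure. The isotropy group at $x$ is $\T_x$, with
Lie algebra $\ft_x$. Corners are rounded equivariantly without comment.

\subsection{The stably complex case}

\begin{lemma}\label{complex}
A closed stably complex $\T$-manifold $N$ of rank at least $p\ge1$ bounds a
compact stably complex $\T$-manifold of rank at least $p-1$.
\end{lemma}

\begin{proof}
There are finitely many isotropy groups, so some circle $C=S^1\subseteq\T$ acts
on $N$ with finite isotropy groups. Let $m$ be their largest order and let $F$
be the fixed set of $\Z_m\subset C$. Then $C/\Z_m$ acts freely on $F$, and
$Y=F/C$ is a closed $\T$-manifold of rank at least $p-1$. The normal bundle of
$F$ is a sum $\nu=\bigoplus_{0<a<m}\nu_a$ of complex bundles, where
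$\zeta\in\Z_m$ acts on $\nu_a$ by $\zeta^a$.

Define a second action of $C$ on $\nu\times\CC$ by
\[
c*(w,z)=\bigl(c^{-a}(c\cdot w),\,c^{-m}z\bigr),\qquad w\in\nu_a .
\]
It commutes with the action of $\T$ on the first factor, and it induces a free
action of $C/\Z_m$. The quotient $H$ of $D(\nu)\times D^2$ by this action is a
$\T$-equivariant bundle over $Y$. The subgroup $C\subseteq\T$ acts on the fibers
of $H$, with weights $a$ on $\nu_a$ and $m$ on $D^2$. The quotient of
$D(\nu)\times S^1$ is equivariantly $D(\nu)$, so we can attach $H$ to
$N\times[0,1]$ along a tube around $F\times\{1\}$.

The resulting cobordism has rank at least $p-1$, because $H$ maps to $Y$. At its
other end $N'$, the tube has been replaced by the quotient of
$S(\nu)\times D^2$. There the isotropy groups of $C$ have order less than $m$.
The orbits of $C$ lie in the fibers over $Y$, so the orbits of $\T$ there have
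dimension at least $p$. Thus $N'$ has rank at least $p$, and $m$ has decreased.
If $m=1$, then $N'$ is empty.

It remains to extend the stable complex structure. The complex bundle
$TF\oplus\R^l$ descends to a complex $\T$-bundle $\xi$ on $Y$, whose underlying
real bundle is $TY\oplus\R\oplus\R^l$. So $TH\oplus\R^{l+1}$ is the sum of the
pullback of $\xi$ and the complex vertical bundle. Along $F$ this sum is
$(TN\oplus\R^l)\oplus\CC$. The two resulting identifications with
$T(N\times[0,1])\oplus\R^{l+1}$ differ by a constant automorphism of a trivial
summand $\R^3$. After changing the sign of the summand $\R$ if necessary, this
automorphism is homotopic to the identity, and the structures glue. The lemma
follows by induction on $m$.
\end{proof}

\subsection{The oriented case}

The bundle $\nu_{m/2}$ need not be complex when $N$ is only oriented. We avoid
this difficulty with a rational splitting principle.

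\begin{lemma}\label{splitting}
Let $N$ be a closed oriented $\T$-manifold with set of isotropy groups
$\mathcal I$. A positive multiple of $N$ is cobordant, through an oriented
$\T$-manifold with isotropy groups in $\mathcal I$, to a $\T$-manifold that
admits a stable complex structure.
\end{lemma}

\begin{proof}
Let $n=\dim N$ and fix $2s\ge n+4$. For a $\T$-manifold $X$ of dimension at most
$n+2$, put $\tau=TX\oplus\R^{2s-\dim X}$. A \textbf{splitting} of $X$ is an
invariant metric on $\tau$ and a smooth invariant family of maximal tori
$A_x\subset SO(\tau_x)$, such that $\T_x$ acts on $\tau_x$ through $A_x$. The
torus $A_x$ decomposes $\tau_x$ into $s$ planes. The choices of orientations of
these planes form a $2^s$-fold equivariant cover $\widetilde X\to X$. This cover
has the same isotropy groups as $X$ and is stably complex. We give it the
orientation lifted from $X$.

For $\mathcal J\subseteq\mathcal I$, let $\Omega_i(\mathcal J)$ be the bordism
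group of closed oriented $i$-dimensional $\T$-manifolds with isotropy groups in
$\mathcal J$. Let $\Omega'_i(\mathcal J)$ be the corresponding group of
manifolds with splittings. It suffices to prove that $X\mapsto\widetilde X$
induces a rational isomorphism
$\pi:\Omega'_i(\mathcal J)\to\Omega_i(\mathcal J)$ for $i\le n$.

Let $H$ be maximal in $\mathcal J$ and put
$\mathcal J_0=\mathcal J\setminus\{H\}$. Passing to the normal bundle of the
fixed set of $H$, and from a vector bundle to its sphere bundle, gives the exact
sequence of Conner and Floyd \cite{CF},
\[
L_{i+1}\to\Omega_i(\mathcal J_0)\to\Omega_i(\mathcal J)\to L_i\to
\Omega_{i-1}(\mathcal J_0).
\]
Here $L_i$ is the bordism group of $\T$-vector bundles $\nu\to F$ with $F$
closed and with oriented total space of dimension $i$, whose isotropy groups are
$H$ on $F$ and lie in $\mathcal J_0$ elsewhere. A splitting along $F$ extends to
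$\nu$, uniquely up to homotopy, so there is a similar sequence with primes. By
the five lemma and induction on the size of $\mathcal J$, we need only prove
that $\pi:L'_i\to L_i$ is a rational isomorphism for $i\le n+1$.

Both groups are direct sums over the isomorphism class of the representation $U$
of $H$ on the fibers of $\tau|_F$. Let $\mathcal A$ be the space of maximal tori
of $SO(U)$ that contain the image of $H$. If $\mathcal A$ is empty, the summand
of $L'_i$ is zero. In this case some nontrivial character $H\to\{\pm1\}$ has odd
multiplicity in $U$. Multiplication by $-1$ on the corresponding subbundle of
$\nu$ is equivariant and reverses orientation, so the summand of $L_i$ is
annihilated by $2$.

Suppose that $\mathcal A$ is not empty, and let $Z$ be the centralizer of $H$ in
$O(U)$. The image of $H$ is central in the identity component $Z^0$, so
$\mathcal A$ is the space of all maximal tori of $Z^0$. As the quotient of a
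compact connected group by the normalizer of a maximal torus, $\mathcal A$ has
the rational homology of a point.

The group $\T/H$ acts freely on $F$; let $Y=F/\T$ and $j=\dim Y$. The pair
$(F,\tau|_F)$ amounts to a principal bundle over $Y$ with group
$G=(\T\times Z)/H$. The associated bundle with fiber $U^H$ is identified with
the sum of $TY$ and a trivial bundle of rank at least $3$. If $\mathrm{Or}(U)$
is the set of orientations of $U$, the two summands are therefore the bordism
groups of $j$-manifolds with stable tangential structures
\[
B'=EG\times_G(\mathrm{Or}(U)\times\mathcal A),\qquad
B=EG\times_G\mathrm{Or}(U),
\]
each equipped with the vector bundle defined by $U^H$. By the Pontryagin--Thom
theorem, these groups are rationally $H_j(B';\Q^w)$ and $H_j(B;\Q^w)$, where $w$
is the orientation character of that bundle. The projection $B'\to B$ has fiber
$\mathcal A$, so it induces an isomorphism between them. The map $\pi$ is $2^s$
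times this isomorphism.
\end{proof}

\begin{proposition}\label{filling}
Let $N$ be a closed oriented $\T$-manifold of rank at least $p\ge1$, with $\T$
effective on each component. Then $dN=\partial P$ for some $d\geq1$ and some
compact oriented $\T$-manifold $P$ of rank at least $p-1$, with $\T$ effective
on each component.
\end{proposition}

\begin{proof}
Apply Lemma \ref{splitting}, and then apply Lemma \ref{complex} to each
component of the resulting manifold. Discard the closed components of the union
of these cobordisms.
\end{proof}

\section{Cobordism of flows}

\begin{theorem}\label{main}
Let $\F$ be an oriented singular Riemannian flow on a closed oriented manifold
$M$.
\begin{enumerate}
\item For some $d\ge1$, the flow on $dM$ is cobordant to an isometric flow.
\item If $\F$ is nonsingular, the cobordism can be chosen to be nonsingular.
\item If the cover $\hM$ of each component has a stable complex structure
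invariant under $\T\rtimes\Gamma$, then one can take $d=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We may treat the components separately, so let $M$ be a twisted $\T$-manifold,
and let $e$ and $f$ be as in Lemma \ref{cellular}. Suppose that
$f(\hM)\subseteq K_p$ with $p\ge1$; initially $p=r$. We will find a twisted
cobordism from a multiple of $M$ to a manifold $M'$ with a map to $K_{p-1}$ that
still satisfies \eqref{skeleta}.

Choose one open $p$-cell $\sigma$ in each $\Gamma$-orbit. The set
$f^{-1}(\sigma)$ is open in $\hM$, and by \eqref{skeleta} it has rank at least
$p+e$. After a small invariant change over a compact subset of $\sigma$,
repeated over the translates of $\sigma$, the map $f$ is smooth over a ball in
$\sigma$. Choose a small closed disk $D$ around a regular value. Then
$f^{-1}(D)=N\times D$ for a closed $\T$-manifold $N$ of rank at least $p+e$. By
Proposition \ref{filling}, $dN=\partial P$, where $P$ has rank at least $p+e-1$.
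We can use the same $d$ for all of the finitely many cells $\sigma$.

Attach $P\times D$ to $d\hM\times[0,1]$ along $dN\times D\times\{1\}$, and
attach its translates under $\Gamma$ in the same way. This gives a twisted
cobordism. Its other end $\hM'$ is obtained from $d\hM$ by replacing each
translate of $dN\times D$ with the corresponding translate of
$P\times\partial D$. Extend $f$ over $P\times\partial D$ as the projection. The
new map misses the interiors of the disks, so we may compose it with the radial
retraction onto $K_{p-1}$. For $j\ge p+e-1$, condition \eqref{skeleta} is now
automatic. For $j<p+e-1$, the set $\hM'_j$ consists of copies of $\hM_j$, on
which $f$ has not changed.

After $r$ steps we reach a manifold $M'$ with an equivariant map
$f:\hM'\to K_0=\Gamma$. Then $f^{-1}(0)$ is a $\T$-manifold that maps
diffeomorphically onto $M'$, so the flow on $M'$ is isometric. This proves (1).
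If $e=1$, every $P$ has rank at least $p\ge1$, which proves (2). In case (3),
the manifolds $N$ are stably complex and we use Lemma \ref{complex} in place of
Proposition \ref{filling}. The structure extends over $P\times D$, so the
induction continues with $d=1$.
\end{proof}

\begin{remark}\label{pairs}
Fixed points are created only in the step $p=1$. Hence the fixed set of the
$\T$-manifold $M'$ consists of $d$ lifts to $\hM$ of each $\Sigma_j$, together
with pairs $F$, $-\gamma F$ coming from the two ends of $P\times D$. The members
of a pair have the same normal bundles and opposite orientations, and their
weights differ by a factor $\gamma\in\Gamma$.
\end{remark}

The \textbf{type} of $\Sigma_j$ is the list of the ranks of the bundles $E_l$ in
(L1) and of the ratios $\alpha_l/\alpha_1$. The \textbf{singular numbers} of a
flow are the integers
\[
\sum_{\Sigma_j\text{ of a given type}}
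\bigl\langle p_I(T\Sigma_j)\,c_{J_1}(E_1)\cdots c_{J_h}(E_h),
[\Sigma_j]\bigr\rangle ,
\]
where $p_I$ and $c_{J_l}$ are monomials in the Pontryagin and Chern classes.

\begin{theorem}\label{classification}
Let $M_0$ and $M_1$ be closed manifolds of the same dimension with flows. The
flows on $dM_0$ and $dM_1$ are cobordant for some $d\ge1$ if and only if $M_0$
and $M_1$ have the same singular numbers. In particular, every nonsingular flow
and every flow on an odd-dimensional manifold has a positive multiple that
bounds.
\end{theorem}

\begin{proof}
Apply (L1) to the double of a cobordism. The singular stratum of the cobordism
is then, type by type, a cobordism of manifolds with complex vector bundles. So
the singular numbers are invariants.

Conversely, suppose that the singular numbers of $M=M_0\sqcup-M_1$ vanish.
Characteristic numbers detect the rational oriented bordism of products of the
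spaces $BU(m)$. After we replace $M$ by a multiple, the components of each type
therefore bound a manifold over which the bundles $E_l$ extend. Give the disk
bundle of the extended sum its linear flow, and attach it to $M\times[0,1]$
along the tubes around those components in $M\times\{1\}$. The union is covered
by generators that differ by locally constant factors. An invariant partition of
unity gives a metric for which all of them are Killing fields. Thus $M$ is
cobordant to a nonsingular flow. By Theorem \ref{main}(2), a multiple of that
flow is cobordant to a nonsingular isometric flow. On each component, the
closure of the latter is a torus action without fixed points, and a multiple of
it bounds by Proposition \ref{filling}.
\end{proof}

\begin{corollary}\label{relations}
Every linear relation among Pontryagin numbers and singular numbers that holds
for all isometric flows on closed $n$-manifolds holds for all flows on closed
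$n$-manifolds. In particular, $\sign(M)=\sum_j\sign(\Sigma_j)$.
\end{corollary}

\begin{proof}
All of these numbers are additive cobordism invariants, so Theorem \ref{main}
applies. For isometric flows, the signature formula is the standard consequence
of the $G$-signature theorem \cite{AS}.
\end{proof}

For isolated singular points, the signature formula is stated in
\cite[Corollary 5.5]{PR}.

\begin{example}
Let $M$ be the mapping torus of $A\in SL(2,\Z)$, with
$\operatorname{tr}A>2$, foliated by an eigendirection of $A$. This is
Carri\`ere's nonisometric flow \cite{Ca}. Here $k=2$, $r=1$, and $N$ is a torus.
We can take $P$ to be a solid torus, and the proof of Theorem \ref{main} gives a
nonsingular cobordism to a linear flow on the lens space $P\cup_A-P$.
\end{example}

\begin{example}\label{onepoint}
Let $\lambda=(1+\sqrt5)/2$, so that $\lambda^2-\lambda=1$. Consider the flow
$[z_0:e^{i\lambda s}z_1:e^{i\lambda^2s}z_2]$ on $\CC P^2$. Its three singular
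points have weights and orientations
\[
(\lambda,\lambda^2;+),\qquad(1,\lambda;-),\qquad(1,\lambda^2;+).
\]
The first two have proportional weights and opposite orientations. Remove
invariant balls around them and identify the two boundary spheres. We obtain a
flow on $\CC P^2\,\#\,(S^1\times S^3)$ with exactly one singular point, and
$\Gamma$ is generated by $\lambda$. The residue formula gives
$p_1=(1+\lambda^4)/\lambda^2=3$, as it should. However, Bott's relation
$\sum\pm1/(\alpha_1\alpha_2)=0$ for isometric flows fails, whatever scale is
chosen for the weights.
\end{example}

\section{The spin case}

In this section $M$ is a closed connected spin manifold of even dimension with a
flow. We use the notation of Section 2, and we fix a map $f$ as in Lemma
\ref{cellular}. For a complex vector bundle $E$, put
\[
\sS_q(E)=\sum_{i,j\ge0}q^{i+j}\,\textstyle\bigwedge^iE\otimes\mathrm{Sym}^jE,
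\qquad \sS(E)=\sS_1(E).
\]
The \textbf{elliptic genus} $\Phi(M)\in\Z[[q]]$ is the index of the signature
operator twisted by
\[
\Theta=\bigotimes_{n\ge1}\sS_{q^n}(TM\otimes\CC).
\]

\subsection{Localized indices}

Let $U$ be an oriented even-dimensional $\T$-manifold, possibly noncompact, and
let $W$ be an equivariant vector bundle on $U$. A continuous invariant map
$\phi:U\to\ft$ defines the vector field $x\mapsto\phi(x)\cdot x$. If its zero
set is compact, then translating the symbol of the $W$-twisted signature
operator by this vector field gives a transversally elliptic symbol. For
$\chi\in\Lambda$, let $\Ind_\chi(U,W,\phi)$ be the multiplicity of $\chi$ in its
index. We use the following properties, from \cite{At}, \cite{Pa} and \cite{PV}.

\begin{enumerate}
\item[(I1)] The index depends only on the data near the zero set and is additive
over disjoint closed parts of that set. It is invariant under homotopies of
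$\phi$ whose zeros stay in a compact set. For closed $U$ it is the usual
equivariant index.

\item[(I2)] If $\phi$ equals a constant $\beta$ on the zero set, then
\[
\Ind_\chi(U,W,\phi)=\Ind_\chi\bigl(U^\beta,W\otimes\sS(N_\beta),\phi\bigr).
\]
Here $U^\beta$ is the zero set of $\beta$, and its normal bundle $N_\beta$ has
the complex structure for which the weights of $\beta$ are positive. The
manifold $U^\beta$ is oriented by $U$ and $N_\beta$.

\item[(I3)] If $\beta\in\ft$ acts trivially on $U$, then only the subbundle of
$W$ on which $\beta$ has weight $\chi(\beta)$ contributes to $\Ind_\chi$.
\end{enumerate}

The direction of the translation, and a possible factor $(-1)^{\dim U/2}$ in the
grading, are chosen so that (I2) has the form stated; this does not affect
$\Phi(M)$. Formula (I2) is often stated for moment maps, but it uses only the
hypothesis given here. Indeed, near the zero set one deforms $\phi$ to its
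pullback from $U^\beta$, and then deforms the symbol to the product of a symbol
on $U^\beta$ and Atiyah's symbol for $\beta$ on the fibers of $N_\beta$.

Each component $F$ of $\hM^\T$ is compact, since $f$ is constant on it. Its
contribution to the Lefschetz formula is the series
$\sum_{\mu\in\Lambda}c(F,\mu)t^\mu$, where
\[
c(F,\mu)=\Ind_\mu\bigl(F,\Theta\otimes\sS(N_v),0\bigr)\in\Z[[q]].
\]
We have $c(\gamma F,\gamma\mu)=c(F,\mu)$. Modulo any power of $q$, only finitely
many $\mu\le0$ occur in this series. We choose a lift $F_j$ of each $\Sigma_j$
and write $c_j(\mu)=c(F_j,\mu)$. The constant term $c_j(0)$ depends only on
$\Sigma_j$, its bundles $E_l$ and its type.

\subsection{Deformation of the local terms}

For $y\in\ft$, let $\hM(y)$ be the fixed set of $g=\exp y$. For $a\in\R$, let
$V_a$ be the $e^{2\pi ia}$-eigenbundle of $g$ in $T\hM\otimes\CC$ over $\hM(y)$,
and put
\[
\Theta_y=\bigotimes_{a>0}\sS_{q^a}(V_a).
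\]
This is a series in nonnegative real powers of $q$, and $\Theta_0=\Theta$. Over
a compact set it has finitely many terms below any given exponent.

As in \cite{BT}, the spin structure orients $\hM(y)$. At a point $x$, write the
normal space as a sum of oriented planes that $g$ rotates through angles
$2\pi a_l$, with $0<a_l<1$. There are two natural lifts of $g$ to
$\mathrm{Spin}(T_x\hM)$. The first is obtained by lifting the isotopy
$\exp(sy)$, $0\le s\le1$, to the spin structure. The second is obtained by
lifting the path of rotations through the angles $2\pi sa_l$. If the lifts
agree, give $\hM(y)$ the orientation complementary to the planes; otherwise give
it the opposite one. Reversing a plane replaces $a_l$ by $1-a_l$, which changes
both the second lift and the complementary orientation. So the orientation is
well defined. This is the only use of the spin structure.

\begin{lemma}\label{shift}
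Fix $y\in\ft$ and a relatively compact invariant open subset of $\hM$. For all
small $\beta\in\ft$, the following hold on this subset.
\begin{enumerate}
\item $\hM(y+\beta)=\hM(y)^\beta$ as oriented manifolds.
\item For every $\phi$ with compact zero set on this manifold,
\[
\Ind_\chi\bigl(\hM(y+\beta),\Theta_{y+\beta},\phi\bigr)
=q^{\chi(\beta)}\,
\Ind_\chi\bigl(\hM(y)^\beta,\Theta_y\otimes\sS(N_\beta),\phi\bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Only finitely many isotropy representations occur in the subset. Each
$\exp^{-1}(\T_x)$ is a locally finite union of translates of $\ft_x$. Hence, for
small $\beta$, the element $\exp(y+\beta)$ fixes $x$ exactly when $\exp y$ fixes
$x$ and $\beta\in\ft_x$. At such a point, choose the planes to be invariant
under $\beta$. In passing from $y$ to $y+\beta$, the old numbers $a_l$ remain in
$(0,1)$, and the complex lines of $N_\beta$ are added with small positive
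angles. Both lifts are multiplied by the same element near the identity. This
proves (1).

The part of $V_a$ on which $\beta$ has weight $w$ belongs, for $y+\beta$, to the
exponent $a+w$. For small $\beta$ this exponent is positive exactly when $a>0$,
or when $a=0$ and $w>0$. The second case gives $N_\beta$. Thus
$\Theta_{y+\beta}$ is obtained from $\Theta_y\otimes\sS(N_\beta)$ by multiplying
the part of total weight $w$ by $q^w$. Now (2) follows from (I3).
\end{proof}

Fix $\chi\in\Lambda$. Let $Q=[-R,R]^r$, with $R$ a positive integer, and let
$Y:Q\to\ft$ be continuous. Put
\[
Z(Y)=\{x\in f^{-1}(Q):\exp\bigl(Y(f(x))\bigr)\cdot x=x\}.
\]
This set is compact. We call $Y$ \textbf{generic} if $f(Z(Y+\eta))$ is finite
for every constant $\eta\in\ft$.

\begin{lemma}\label{generic}
Every continuous map $Q\to\ft$ is a uniform limit of generic maps.
\end{lemma}

\begin{proof}
Approximate the map by a map $Y$ that is affine on the simplices of a fine
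subdivision of the unit cubes. Only finitely many groups $\T_x$ occur over $Q$.
After a small change of the values at the vertices, $Y$ induces an injection of
each $i$-simplex into $\ft/\ft_x$ whenever $\dim\ft/\ft_x\ge i$. If
$x\in Z(Y+\eta)$, then by \eqref{skeleta} the point $f(x)$ lies in a simplex of
dimension at most $\dim\ft/\ft_x$. Its image under $Y+\eta$ lies in the discrete
subgroup $\exp^{-1}(\T_x)/\ft_x$ of $\ft/\ft_x$. This leaves finitely many
possibilities for $f(x)$.
\end{proof}

Let $Y$ be generic, let $b\in f(Z(Y))$ be an interior point of $Q$, and put
$y=Y(b)$. If $B$ is a small open ball around $b$, the vector field of
$Y\circ f-y$ on $\hM(y)\cap f^{-1}(B)$ vanishes exactly on the compact set
$\hM(y)\cap f^{-1}(b)$. We define
\[
J_b(Y)=q^{-\chi(y)}\,
\Ind_\chi\bigl(\hM(y)\cap f^{-1}(B),\,\Theta_y,\,Y\circ f-y\bigr).
\]
By construction,
\begin{equation}\label{order}
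\text{every exponent of $q$ in $J_b(Y)$ is at least $-\chi(Y(b))$.}
\end{equation}

\begin{proposition}\label{conservation}
If $B$ is small enough, then for all sufficiently small $\eta\in\ft$,
\[
J_b(Y)=\sum_{b'\in B\cap f(Z(Y+\eta))}J_{b'}(Y+\eta).
\]
\end{proposition}

\begin{proof}
Choose $B$ so that its closure contains no other point of $f(Z(Y))$, and so that
Lemma \ref{shift} applies to all values of $\phi_\eta=Y\circ f+\eta-y$ near
$f^{-1}(\overline B)$ when $\eta$ is small. By part (1) of that lemma, the zero
set of $\phi_\eta$ on $\hM(y)$ over $\overline B$ is the part of $Z(Y+\eta)$
over $\overline B$. For small $\eta$ it stays away from $f^{-1}(\partial B)$. By
(I1) we may replace $\phi_0$ by $\phi_\eta$ in the definition of $J_b(Y)$, and
the index splits into a sum over the points $b'$.

On the zeros over $b'$, the map $\phi_\eta$ equals the constant
$\beta=Y(b')+\eta-y$. By (I2) and Lemma \ref{shift}, the term belonging to $b'$
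is
\[
q^{-\chi(y)}q^{-\chi(\beta)}\,
\Ind_\chi\bigl(\hM(y+\beta),\Theta_{y+\beta},\phi_\eta\bigr),
\]
computed near $f^{-1}(b')$. There $\beta$ acts trivially on $\hM(y+\beta)$, so
$\phi_\eta$ and $\phi_\eta-\beta$ define the same vector field. Hence this term
is $J_{b'}(Y+\eta)$.
\end{proof}

\subsection{Rigidity of the elliptic genus}

\begin{theorem}\label{rigidity}
Let $M$ be a closed connected spin manifold of even dimension with an oriented
singular Riemannian flow. Then for every negative $\chi\in\Lambda$,
\begin{equation}\label{cancel}
\sum_j\sum_{\gamma\in\Gamma}c_j(\gamma\chi)=0,
\end{equation}
the sum being finite modulo each power of $q$. Moreover,
\begin{equation}\label{constant}
\Phi(M)=\sum_jc_j(0).
\end{equation}
\end{theorem}

\begin{proof}
The group $\Gamma$ permutes the components $F$ of $\hM^\T$ freely, so the left
side of \eqref{cancel} is $\sum_Fc(F,\chi)$. Fix $n$, and write $\equiv$ for
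equality of the terms with exponent at most $n$.

Choose a continuous $\Gamma$-equivariant family of Euclidean norms $|\cdot|_b$
on $\ft$, indexed by $b\in\R^r$, and use the same notation for the dual norms.
The elements $\gamma\chi$ are distinct points of the lattice $\Lambda$ in
$\ft^*$. Since $\R^r/\Gamma$ is compact, it follows that $|\chi|_b\to\infty$ as
$b\to\infty$. Let $w_b$ be the unit vector with $\chi(w_b)=-|\chi|_b$, and put
\[
Y(b)=\varepsilon\bigl(v/|v|_b+\varepsilon w_b\bigr).
\]
Because $\chi(v)=\chi<0$, we have
$-\chi(Y(b))\ge\varepsilon^2|\chi|_b\to\infty$.

Modulo $\Gamma$ there are only finitely many isotropy representations, and $v$
lies in no proper isotropy algebra. By compactness of $M$, we can therefore fix
$\varepsilon>0$ so small that the following statements hold for every
$x\in\hM$, with $y=Y(f(x))$.
\begin{enumerate}
\item[(a)] If $\exp y$ fixes $x$, then $\T$ fixes $x$.
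\item[(b)] If $\T$ fixes $x$ and $\mu>0$ is a weight at $x$, then
$0<\mu(y)<1/2$.
\end{enumerate}
Choose $Q$ so large that $-\chi(Y)>n$ on $\partial Q$, and so that the interior
of $Q$ contains $f(F)$ for each of the finitely many $F$ with
$c(F,\chi)\not\equiv0$. The condition on $\partial Q$ and conditions (a) and (b)
over $Q$ are open. By Lemma \ref{generic}, we may assume that $Y|_Q$ is generic.

For $s\ge0$, let $J(s)$ be the sum of the series $J_b(Y+sv)$ over all
$b\in f(Z(Y+sv))$ in the interior of $Q$. We have
\[
-\chi(Y+sv)=-\chi(Y)+s|\chi| .
\]
By \eqref{order}, points near $\partial Q$ never contribute terms with exponent
at most $n$. By compactness, $f(Z(Y+sv))$ lies in any given neighborhood of
$f(Z(Y+s_0v))$ when $s$ is close to $s_0$. Proposition \ref{conservation} thus
shows that $J(s)\equiv J(s_0)$ for $s$ near $s_0$, and so $J(s)\equiv J(0)$ for
all $s$. For large $s$, \eqref{order} gives $J(s)\equiv0$.

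It remains to compute $J(0)$. By (a), $Z(Y)$ is the part of $\hM^\T$ over $Q$.
Let $F$ be one of its components and let $y=Y(f(F))$. By (b), $F$ is a component
of $\hM(y)$, the bundles $N_y$ and $N_v$ agree, and the argument of Lemma
\ref{shift} applies along $F$ to the passage from $0$ to $y$. So $F$ contributes
$c(F,\chi)$, and $J(0)\equiv\sum_Fc(F,\chi)$. Since $n$ was arbitrary,
\eqref{cancel} follows.

To prove \eqref{constant}, let $M'$ be the closed $\T$-manifold of Theorem
\ref{main}, which need not be spin. Let $\sum_\mu m(\mu)t^\mu$ be its
equivariant elliptic genus, a finite sum modulo each power of $q$. By (I1) and
(I2) with $\phi=v$, the coefficient $m(\mu)$ is the sum of the series
$c(F,\mu)$ over the fixed components of $M'$. Let $O$ be a $\Gamma$-orbit of
nonpositive elements of $\Lambda$. The pairs in Remark \ref{pairs} cancel when
we sum over $O$, so
\[
\sum_{\mu\in O}m(\mu)=d\sum_j\sum_{\mu\in O}c_j(\mu).
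\]
Hence $\sum_{\mu<0}m(\mu)=0$ by \eqref{cancel}. Complex conjugation preserves
$\Theta$ and commutes or anticommutes with the grading of the signature
operator, according to the dimension. So $m(-\mu)=\pm m(\mu)$ with a fixed sign,
and $\sum_{\mu>0}m(\mu)=0$ as well. Therefore
\[
d\,\Phi(M)=\Phi(M')=\sum_\mu m(\mu)=m(0)=d\sum_jc_j(0).\qedhere
\]
\end{proof}

\begin{corollary}
If the singular stratum of a flow on a closed connected spin manifold is finite
and nonempty, then it contains points of both orientations. In particular, it is
not a single point.
\end{corollary}

\begin{proof}
At a singular point with orientation $\pm$ and positive weights $\mu_i$, listed
with multiplicity, the coefficient of $q$ in the local series is
\[
\pm2\sum_i\bigl(t^{\mu_i}+t^{-\mu_i}\bigr)\prod_l\frac{1+t^{\mu_l}}{1-t^{\mu_l}}.
\]
All of its coefficients have the sign of the point, and $t^{-\mu_1}$ occurs. If
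all points had the same orientation, \eqref{cancel} would fail for
$\chi=-\mu_1$.
\end{proof}

Example \ref{onepoint} shows that the spin hypothesis is necessary here. Our
last example shows why Theorem \ref{rigidity} cannot be reduced to the isometric
case by a spin version of Theorem \ref{main}.

\begin{example}\label{spinexample}
Let $\Lambda=\Z[\sqrt3]$. Its positive units are the powers of $2+\sqrt3$, and
they all preserve the orientation of the two-dimensional torus $\T$. Let $M$ be
the mapping torus of $2+\sqrt3$ acting on $\T$, with the flow of $v$ and with a
spin structure that is nonbounding on the fibers. Suppose that $W$ is a spin
cobordism from $dM$ to an isometric flow. Discard the components that miss $dM$.
By Proposition \ref{structure}, applied to the double, $W$ is a twisted
$\T$-manifold for the group of all positive units. Choose a smooth invariant
equivariant map $\widehat W\to\R$ that is the standard projection over $dM$ and
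takes integer values over the isometric end. A regular level set at a noninteger
value is a compact spin $3$-manifold with an effective $\T$-action. Its boundary
consists of $d$ nonbounding tori, all with the same orientation relative to
$\T$. A component with boundary is either a solid torus, whose boundary is
bounding, or $\T\times[0,1]$, whose ends have opposite orientations. This is a
contradiction. So no positive multiple of $M$ is spin cobordant to an isometric
flow.
\end{example}

\end{document}
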